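\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thn}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title{Algebraicity of complete hyperk\"ahler manifolds with a circle symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study complete hyperk\"ahler manifolds with a circle action that rotates the complex structures and has a proper momentum map. For this class we prove Yau's compactification conjecture, in every dimension and for every complex structure of the twistor family, with no assumption on curvature, volume growth or asymptotics. If the fundamental group and the Betti numbers are finite, all these complex structures are quasi-projective, and so is the twistor space with one fibre removed.
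\end{abstract}
\maketitle

\section*{Introduction}

Yau \cite{Yau} conjectured that a complete Ricci-flat K\"ahler manifold is biholomorphic to a Zariski-open subset of a compact K\"ahler manifold. The examples of Anderson, Kronheimer and LeBrun \cite{AKL} show that finiteness of the Betti numbers has to be assumed. The conjecture is known under various conditions on the geometry at infinity. Haskins, Hein and Nordstr\"om \cite{HHN} treat asymptotically cylindrical metrics, Conlon and Hein \cite{CH} asymptotically conical ones, and Sun and R.~Zhang \cite{SZ1} hyperk\"ahler four-manifolds with square-integrable curvature.

In this note we replace conditions at infinity by a symmetry. Let $(M,g,I,J,K)$ be a connected hyperk\"ahler manifold of real dimension $4m>0$, and let $\Omega=\omega_J+i\omega_K$. An isometric circle action on $M$ is \emph{rotating} if it preserves $I$ and acts on $\Omega$ by a non-trivial character. We say that $M$ is a \emph{hyperk\"ahler $S^1$-manifold} if $g$ is complete and $M$ carries a rotating circle action with a proper momentum map $f\colon M\to\R$ for $\omega_I$. After reversing the action if necessary, $f$ attains its minimum on a compact connected complex submanifold $F$ of $(M,I)$.

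Smooth moduli spaces of Higgs bundles \cite{Hit87} and smooth quiver varieties \cite{Nak} are of this kind, and so is the Taub--NUT metric. Their volume growth and their behaviour at infinity vary widely. In these examples the algebraic structures come from the construction. We ask whether they are forced by the metric and the symmetry alone. For $a\in S^2$ we write $I_a=a_1I+a_2J+a_3K$.

\begin{thn}[Compactification Theorem]\label{A}
Let $M$ be a hyperk\"ahler $S^1$-manifold with finite Betti numbers. Then, for every $a\in S^2$, the complex manifold $(M,I_a)$ is biholomorphic to the complement of an analytic subset of a compact K\"ahler manifold.
\end{thn}

Whether the compactifications we construct are projective depends only on $F$. There is no local restriction on $F$: by Feix \cite{Feix} and Kaledin \cite{Kal}, every real-analytic K\"ahler manifold is the minimum of a rotating action on an incomplete hyperk\"ahler manifold. Completeness changes this.

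\begin{thn}[Projectivity Theorem]\label{B}
Let $M$ be a hyperk\"ahler $S^1$-manifold. Then the tangent bundle of $F$ is strongly pseudo-effective. If $\pi_1(M)$ is finite, then $F$ is projective and rationally connected, and $M$ is simply connected.
\end{thn}

The closest earlier work known to us is that of Abasheva \cite{Aba}. Using an observation of Bielawski, she gives a positivity condition that is necessary for completeness of the Feix--Kaledin metric on $T^*F$ itself. She also obtains algebraic structures when $F$ is a K\"ahler quotient of a vector space. In Theorem~\ref{B} the action may have any number of further fixed components, as it does on moduli spaces of Higgs bundles.

Let $Z=M\times\PP_1$ be the twistor space of $M$. Choose the coordinate $\zeta$ on $\PP_1$ so that $I$ and $-I$ correspond to $0$ and $\infty$, and set $Z_0=M\times\C\subset Z$. For Higgs bundles, $Z_0$ is Deligne's moduli space of $\lambda$-connections, see Simpson \cite{Sim}. We show that the circle action always extends to a holomorphic $\C^*$-action on $Z_0$, and that the algebraicity of Deligne's space is a general phenomenon.

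\begin{thn}[Algebraicity Theorem]\label{C}
Let $M$ be a hyperk\"ahler $S^1$-manifold. Assume that $\pi_1(M)$ is finite or, more generally, that $F$ is projective. Then $Z_0$ has a unique structure of a smooth separated scheme, locally of finite type over $\C$, for which the $\C^*$-action is algebraic. Furthermore,
\begin{enumerate}
\item the map $\zeta\colon Z_0\to\C$ and the holomorphic symplectic form along its fibres are regular,
\item every fibre of $\zeta$ is birational to $F\times\C^{2m-\dim F}$,
\item $Z_0$ is quasi-projective if and only if $M$ has finite Betti numbers.
\end{enumerate}
\end{thn}

In particular, a simply connected hyperk\"ahler $S^1$-manifold with finite Betti numbers is a quasi-projective symplectic variety in each complex structure $I_a$. The projectivity of $F$ is also necessary for $(M,I)$ to be algebraic. We make no claim about Yau's conjecture in the absence of a symmetry.

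Sun and J.~Zhang \cite{SZ2} used K\"ahler quotients by circle actions to prove that K\"ahler--Ricci shrinkers are quasi-projective; see \cite{HZ} for singular shrinkers. There the soliton equation provides a positive line bundle. A Ricci-flat metric provides none, and Theorem~\ref{B} takes its place. We use two techniques of Greb \cite{Greb}. One is to prove projectivity of a K\"ahler quotient by checking separately that it is K\"ahler and Moishezon. The other is equivariant GAGA over a projective quotient, of which Lemma~\ref{gaga} is a version.

\subsection*{Outline of the paper}
Section~\ref{s:prelim} fixes notation for Hamiltonian circle actions. In Section~\ref{s:rot} we show that a rotating action can be complexified. Section~\ref{s:cut} deals with K\"ahler cuts and their projectivity. These are applied to the twistor space in Section~\ref{s:tw}, where Theorem~\ref{A} is proved. Theorems~\ref{B} and~\ref{C} are proved in Sections~\ref{s:min} and~\ref{s:alg}. The last section contains examples and an open question.

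\section{Hamiltonian circle actions on K\"ahler manifolds}\label{s:prelim}

\subsection{Conventions}
On a K\"ahler manifold $(D,g,I)$ we set $\omega=g(I\cdot,\cdot)$ and $d^cu=-du\circ I=\iota_{\nabla u}\omega$. Let $S^1$ act by holomorphic isometries, with generating vector field $\xi$, and set $V=-I\xi$. A \emph{momentum map} is a function $\mu$ with $\iota_\xi\omega=-d\mu$, that is, $V=\nabla\mu$. If $V$ is complete, the action extends to a holomorphic $\C^*$-action, and the flow of $V$ is $z\mapsto e^s\cdot z$. For every invariant function $u$ we have
\begin{equation}\label{mom}
\iota_\xi dd^cu=-d(Vu).
\end{equation}

\subsection{Proper momentum maps}\label{ss:morse}
Let $D$ be connected, let the action be non-trivial, and let $\mu\colon D\to[0,b)$, $0<b\le\infty$, be a proper momentum map with minimum $0$. The following facts go back to Frankel \cite{Fra}.
\begin{enumerate}
\item The function $\mu$ is Morse--Bott and its critical set is $D^{S^1}$. The index at a fixed point is twice the number of negative weights of the tangent representation.
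\item Since all indices are even, the sublevel sets of $\mu$ are connected, and $F=\mu^{-1}(0)$ is the only fixed component without negative weights. The map $\pi_1(F)\to\pi_1(D)$ is onto.
\item A flow line of $\pm V$ that stays in a compact set converges to a fixed point. This applies to every flow line of $-V$.
\item We have $\dim H_*(D,\Q)=\dim H_*(D^{S^1},\Q)$.
\end{enumerate}
For (4), apply the Morse--Bott inequality and the opposite inequality of Smith theory to each regular sublevel set. Equality for all these sets implies that their homology groups inject into one another. In particular, $D$ has finite Betti numbers if and only if $D^{S^1}$ is compact.

\subsection{Sources and their basins}\label{ss:basin}
Let $X$ be a holomorphic $\C^*$-manifold. A \emph{source} is a compact component $F$ of the fixed point set all of whose normal weights are positive. Its \emph{basin} $X^+$ consists of the points $z$ for which $p(z)=\lim_{\lambda\to0}\lambda\cdot z$ exists and lies in $F$. Linearise the circle action near a point of $F$ and spread the chart out by the $\C^*$-action. This shows that $X^+$ is open and that $p\colon X^+\to F$ is locally of the form $O\times\C^r\to O$, with a linear action of positive weights on $\C^r$. If all weights equal $1$, the transition maps are linear, so $X^+$ is the normal bundle of $F$.

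\section{Rotating circle actions}\label{s:rot}

From now on $M$ is a hyperk\"ahler $S^1$-manifold. Thus $\xi=I\nabla f$ and $L_\xi\Omega=ik\Omega$ for an integer $k\ne0$. We write $\omega_a$ and $d^c_a$ for the K\"ahler form and the operator $d^c$ of $I_a$.

\subsection{The momentum map as a potential}
The next lemma is due to Hitchin, Karlhede, Lindstr\"om and Ro\v cek \cite{HKLR} and to Haydys \cite{Hay}; see also \cite{Hit13}.

\begin{lemma}\label{gamma}
The closed form $\gamma=k\omega_I-dd^c_If$ is of type $(1,1)$ for every $I_a$, and
\begin{equation}\label{pot}
dd^c_af=k\omega_a-a_1\gamma .
\end{equation}
In particular, $\Delta f=2mk$.
\end{lemma}
\begin{proof}
As $\Omega$ has type $(2,0)$ for $I$, we have $\iota_{\nabla f}\Omega=-i\iota_\xi\Omega$. Hence $L_{\nabla f}\Omega=k\Omega$, and
\[
dd^c_af=L_{\nabla f}\omega_a=a_1\,dd^c_If+k(a_2\omega_J+a_3\omega_K).
\]
This is \eqref{pot}. It shows that $\gamma$ has type $(1,1)$ for $I_a$ when $a_1\neq0$, and hence for all $a$ by continuity. Taking the trace of $dd^c_Jf=k\omega_J$ gives the last claim.
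\end{proof}

\subsection{Complexification of the action}

\begin{lemma}\label{grad}
After reversing the action if necessary and adding a constant to $f$, we have $k>0$ and $\min f=0$. There is then a constant $C$ with
\begin{equation}\label{est}
|\xi|^2=|\nabla f|^2\le C(f+1).
\end{equation}
The circle action extends to a holomorphic $\C^*$-action on $(M,I)$.
\end{lemma}
\begin{proof}
Suppose that $f$ is unbounded in both directions. Since $f$ is proper, $M$ has at least two ends. By the Cheeger--Gromoll splitting theorem, $M=\R\times N$ with $N$ compact and Ricci-flat, and the circle acts on $N$. Bochner's theorem shows that $\xi$ is parallel, contradicting $\Delta f\ne0$. We may therefore assume that $\min f=0$. At a minimum $\Delta f\ge0$, so $k>0$.

Fix $x\in M$ and set $R=(f(x)+1)^{1/2}$. The function $u(y,s)=f(y)+mk(R^2-s^2)$ is harmonic on the complete Ricci-flat manifold $M\times\R$. It is positive on the open ball of radius $R$ about $(x,0)$. The Cheng--Yau gradient estimate \cite{CY} gives
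\[
|\nabla f(x)|\le c_m\,u(x,0)/R\le c_m(1+mk)R,
\]
where $c_m$ depends only on the dimension. This is \eqref{est}. It follows that $f$ grows at most exponentially along the flow lines of $\nabla f$. As $f$ is proper, $\nabla f$ is complete.
\end{proof}

We keep this normalisation and set $F=f^{-1}(0)$.

\section{K\"ahler cuts and their projectivity}\label{s:cut}

We use Lerman's cut \cite{Ler} in its K\"ahler form \cite{BGL}. In our application the K\"ahler structure exists only on part of the manifold, so we give the construction.

\begin{prop}\label{cut}
Let $X$ be a holomorphic $\C^*$-manifold. Let $D\subset X$ be a connected $S^1$-invariant open set on which the action is non-trivial. Assume that $D$ has an invariant K\"ahler form with a proper momentum map $\mu\colon D\to[0,b)$ of minimum $0$. Let $t\in(0,b)$ be a regular value, and set $F=\mu^{-1}(0)$ and $U=\C^*\cdot\{\mu<t\}$.

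Then $U$ is equivariantly biholomorphic to a Zariski-open subset of a compact connected K\"ahler $\C^*$-manifold $Y$ with the following properties.
\begin{enumerate}
\item Every homogeneous holomorphic function on $X$ extends meromorphically from $U$ to $Y$.
\item The map $\pi_1(F)\to\pi_1(Y)$ is an isomorphism.
\item If $F$ is projective, then $Y$ is projective and the action on $Y$ is algebraic.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\C^*$ act diagonally on $X\times\C$. The function $\nu(z,w)=\mu(z)+\frac12|w|^2$ is a momentum map on $D\times\C$ with regular value $t$. The set $\{\nu\le t\}$ is compact and is preserved by the flow of $-V$. Hence each $\R_{>0}$-orbit in $X\times\C$ meets the compact hypersurface $L=\nu^{-1}(t)$ at most once, and it does so transversally. Therefore $W=\R_{>0}\cdot L\cong\R\times L$ is open, and $\C^*$ acts properly on $W$ with finite stabilisers.

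The quotient $Y'=W/\C^*=L/S^1$ is a compact complex space with finite quotient singularities. It carries the reduced orbifold K\"ahler form, whose local potentials are continuous strictly plurisubharmonic functions on $Y'$. By Varouchas \cite[Thm.~1]{Var}, a complex space with such a system of potentials is K\"ahler.

If $z\in U$, then $\nu(e^s\cdot z,e^s)<t$ for $s\ll0$. As $s$ increases, this path leaves every compact set and so crosses $L$. Conversely, if the path meets $L$, then $z\in U$. Thus
\[
W=(U\times\C^*)\cup\big(\C^*\cdot\mu^{-1}(t)\times\{0\}\big),
\]
and $[z,w]\mapsto w^{-1}\cdot z$ identifies the dense Zariski-open subset $\{w\ne0\}$ of $Y'$ with $U$. The action on the first factor preserves $W$ and extends the action on $U$ to $Y'$.

Let $Y\to Y'$ be the canonical resolution \cite{BM}. It is equivariant, projective, and an isomorphism over $U$. In particular, $Y$ is K\"ahler. A function $h$ of weight $j$ extends as $h(z)/w^j$, which proves (1).

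Choose an $S^1$-invariant K\"ahler form on $Y$. The action has fixed points and is therefore Hamiltonian \cite{Fra}. Since $F$ has no negative weights, it is the minimum of the momentum map of $Y$. A compact connected Hamiltonian $S^1$-manifold has the fundamental group of its minimum \cite{Li}. This proves (2).

Every orbit map $\C^*\to Y$ has limits at $0$ and $\infty$, so it extends holomorphically to $\PP_1$. A fixed point outside $F$ has a negative weight. It is therefore the limit at $\infty$ of an orbit whose limit at $0$ lies on a lower critical level. As there are only finitely many critical values, every point of $Y$ is joined to $F$ by a chain of rational curves.

If $F$ is projective, it follows that any two points of $Y$ lie on a connected compact curve. By Campana's criterion \cite{Cam}, a compact K\"ahler manifold with this property is Moishezon, and hence it is projective by Moishezon's theorem. Finally, a holomorphic $\C^*$-action with a fixed point on a connected projective manifold is algebraic \cite{Som}.
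\end{proof}

\section{The twistor space: proof of Theorem~\ref{A}}\label{s:tw}

\subsection{The action on the twistor space}
We recall the construction from \cite{HKLR}. At a point $(x,a)$ of $Z=M\times S^2$ the complex structure is the direct sum of $I_a$ and the complex structure of $S^2=\PP_1$. The holomorphic coordinate $\zeta$ can be chosen so that
\[
a_1=\frac{1-|\zeta|^2}{1+|\zeta|^2}
\qquad\text{and}\qquad
\Omega_\zeta=\Omega+2\zeta\omega_I-\zeta^2\overline\Omega
\]
is a holomorphic relative symplectic form on $Z_0\to\C$. The circle acts holomorphically on $Z_0$ by $e^{i\theta}\cdot(x,\zeta)=(e^{i\theta}\cdot x,e^{ik\theta}\zeta)$. Both $\zeta$ and $\Omega_\zeta$ have weight $k$, and the fixed point set is $M^{S^1}\times\{0\}$.

With $r=|\zeta|$, the vector field $V$ of this action satisfies
\begin{equation}\label{V}
V=(-I_a\xi,\;kr\partial_r),\qquad Vf=-g(\nabla f,I_aI\nabla f)=a_1|\nabla f|^2 .
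\end{equation}
By \eqref{est}, the proper function $f+|\zeta|^2$ grows at most exponentially along the flow lines of $\pm V$. Hence $V$ is complete, and $\C^*$ acts holomorphically on $Z_0$.

\subsection{K\"ahler structures near the central fibre}

\begin{prop}\label{exh}
For every $z\in Z_0$ the limit $\ell(z)=\lim_{\lambda\to0}\lambda\cdot z$ exists. Let $t>0$ be a regular value of $f$. Then
\[
U_t=\{z\in Z_0\mid f(\ell(z))<t\}
\]
is one of the open sets $U$ of Proposition~\ref{cut}, for a momentum map with zero set $F\times\{0\}$.
\end{prop}
\begin{proof}
For a constant $A>0$, consider on $\{|\zeta|<1\}\subset Z_0$ the form
\[
\eta=\gamma+dd^c\big(f/a_1+A|\zeta|^2\big),
\]
where $d^c$ is the operator of $Z_0$. By Lemma~\ref{gamma}, this is an invariant closed real $(1,1)$-form. By \eqref{pot}, its restriction to the fibre $M\times\{a\}$ is the K\"ahler form $k\omega_a/a_1$. Hence $\eta$ is positive on the compact set $N=\{f\le t+2,\ |\zeta|\le\frac12\}$ if $A$ is large. We also require $A>2(t+1)$.

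Applying \eqref{mom} on $(M,I)$ gives $\iota_\xi\gamma=-d(kf-|\nabla f|^2)$. Applying it on $Z_0$ and using \eqref{V}, we find that a momentum map for $\eta$ is
\[
\mu=kf-|\nabla f|^2+V\big(f/a_1+A|\zeta|^2\big)
=kf\Big(1+\frac{4r^2}{(1-r^2)^2}\Big)+2kAr^2 .
\]
The set $D=\{\mu<k(t+1)\}$ is relatively compact in the interior of $N$, and $\mu\colon D\to[0,k(t+1))$ is proper. Since $\mu$ increases with $r$, the set $D$ deformation retracts onto $\{f<t+1\}\times\{0\}$ and is connected. The zero set of $\mu$ is $F\times\{0\}$. Its critical points are fixed points, at which $\mu=kf$, so $kt$ is a regular value.

By Section~\ref{ss:morse}, the set $\C^*\cdot\{\mu<kt\}$ consists exactly of those $z$ for which $\ell(z)$ exists and satisfies $f(\ell(z))<t$. It remains to show that every $z\in Z_0$ lies in one of these sets. As $s\to-\infty$ we have $\zeta(e^s\cdot z)\to0$. Once $|\zeta|<1$, the function $f(e^s\cdot z)$ does not increase as $s$ decreases, by \eqref{V}. It is thus bounded by some $t_0$ for $s\ll0$. For a regular value $t>t_0$ and the corresponding $\mu$, we get $\mu(e^s\cdot z)<kt$ for $s\ll0$.
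\end{proof}

The sets $U_t$ increase with $t$ and exhaust $Z_0$. We denote the compactification of $U_t$ given by Proposition~\ref{cut} by $Y_t$.

\begin{lemma}\label{pi1}
The map $\pi_1(F)\to\pi_1(M)$ is an isomorphism.
\end{lemma}
\begin{proof}
It is onto by Section~\ref{ss:morse}. A loop in $F$ that is contractible in $M$ is contractible in some $U_t$, and hence in $Y_t$. It is then contractible in $F$ by Proposition~\ref{cut}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Since the Betti numbers are finite, $M^{S^1}$ is compact. Hence $Z_0=U_t$ for large $t$. By Proposition~\ref{cut}(1), the function $\zeta$ is meromorphic on $Y_t$. The closure in $Y_t$ of a fibre of $\zeta\colon Z_0\to\C$ is therefore an analytic set, and it contains the fibre as a smooth Zariski-open subset. Resolving its singularities gives the required compact K\"ahler manifold. This covers all $I_a\ne-I$. For $-I$, take the complex conjugate of the compactification of $(M,I)$.
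\end{proof}

\section{The minimum of the momentum map: proof of Theorem~\ref{B}}\label{s:min}

\subsection{Strongly pseudo-effective vector bundles}
Let $\mathscr V$ be a holomorphic vector bundle on a compact connected K\"ahler manifold $(N,\omega_N)$, and let $\pi\colon\PP(\mathscr V)\to N$ be the bundle of lines in $\mathscr V^*$. Following \cite{BDPP,Wu}, we call $\mathscr V$ \emph{strongly pseudo-effective} if the following holds. For every $\varepsilon>0$, the line bundle $\OO_{\PP(\mathscr V)}(1)$ has a singular metric with analytic singularities and curvature at least $-\varepsilon\pi^*\omega_N$, whose singular set does not map onto $N$.

\begin{thm}[\cite{Wu}, \cite{DPS}]\label{wu}
If $\mathscr V$ is strongly pseudo-effective and $c_1(\mathscr V)=0$ in $H^2(N,\R)$, then $\mathscr V$ and $\mathscr V^*$ are numerically flat. Each of them has a filtration by subbundles whose successive quotients are Hermitian flat.
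\end{thm}

The first assertion is Wu's theorem. The second is \cite[Thm.~1.18]{DPS}.

We also use two minimum principles. Let $O$ be a coordinate ball.
\begin{enumerate}
\item (Kiselman \cite{Kis}) If $u(z,\lambda)$ is plurisubharmonic on $O\times\C^*$ and independent of $\arg\lambda$, then $\inf_\lambda u(z,\lambda)$ is plurisubharmonic or identically $-\infty$.
\item (Berndtsson \cite{Ber}) If $u(z,w)$ is plurisubharmonic on $O\times\C^r$ and invariant under $w\mapsto e^{i\theta}w$, then $-\log\int_{\C^r}e^{-u(z,\cdot)}$ is plurisubharmonic or identically $-\infty$.
\end{enumerate}

\subsection{A potential on the cotangent bundle}
Let $d=\dim_\C F$ and $\omega_F=\omega_I|_F$. Let $p\colon T^*F\to F$ be the projection, and fix a Hermitian norm on $T^*F$. Theorem~\ref{B} follows from Lemma~\ref{pi1} if $d=0$, so we assume $d>0$.

\begin{prop}\label{phi}
There are a smooth $S^1$-invariant function $\varphi\ge0$ on $T^*F$ and a subset $F^\circ\subset F$ of full measure such that
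\begin{enumerate}
\item $dd^c\varphi\ge-p^*\omega_F$,
\item for all $x\in F^\circ$ and $t>0$ there are a neighbourhood $O$ of $x$ and a constant $C$ with $\varphi(v)\ge t\log|v|-C$ on $p^{-1}(O)$.
\end{enumerate}
\end{prop}
\begin{proof}
The subgroup $\Z/k\subset S^1$ preserves $I$, $J$ and $K$. The component of its fixed point set that contains $F$ is a closed hyperk\"ahler submanifold. On it, the quotient circle acts with weight $1$ on $\Omega$ and with momentum map $f/k$. The minimum is still $F$. We may therefore assume that $k=1$.

At any fixed point, $\Omega$ is a perfect pairing between the weight spaces of weights $j$ and $1-j$. Along $F$ there are no negative weights, so only $0$ and $1$ occur. Thus $\dim_\C M=2d$, and the normal bundle of $F$ is $T^*F$. By Section~\ref{ss:basin}, the basin of $F$ in $(M,I)$ is $T^*F$ with the action by scalar multiplication.

Since $f$ vanishes on the zero section, the formula
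\[
\varphi(v)=\int_{-\infty}^0f(e^sv)\,ds
\]
defines a smooth invariant function $\varphi\ge0$. Integrating $L_{\nabla f}\omega_I=dd^cf$ along the flow gives $dd^c\varphi=\omega_I-p^*\omega_F$. This proves (1).

Let $F'\neq F$ be a fixed component. Let $S_{F'}$ be the set of $z\in M$ such that $e^s\cdot z$ converges to a point of $F'$ as $s\to+\infty$. This is a $\C^*$-invariant submanifold, whose tangent space along $F'$ is the sum of the weight spaces with $j\le0$. By the pairing above, $S_{F'}$ has real dimension $2d$. The map
\[
p\colon S_{F'}\cap T^*F\to F
\]
is constant on the $\C^*$-orbits, none of which is a point. Hence its real rank is everywhere less than $2d$, and its image has measure zero by Sard's theorem. There are only countably many fixed components. Let $F^\circ$ be the complement of the union of these images.

Let $x\in F^\circ$ and $0\ne v\in T^*_xF$. If the increasing function $s\mapsto f(e^sv)$ were bounded, then $v$ would lie in some $S_{F'}$, because $f$ is proper. So this function tends to infinity. Given $t$, compactness of the unit sphere of $T_x^*F$ yields $R>0$ and a neighbourhood $O$ of $x$ such that $f(v)>t$ for all $v\in p^{-1}(O)$ with $|v|\ge R$. Then $\varphi(v)\ge t\log(|v|/R)$ on $p^{-1}(O)$.
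\end{proof}

\begin{lemma}\label{sub}
Let $\sigma\colon N\to F$ be a surjective generically finite holomorphic map from a compact connected K\"ahler manifold. Let $E\subset\sigma^*T^*F$ be a subbundle of rank $r>0$. Then $E^*$ is strongly pseudo-effective and $\det E^*$ is pseudo-effective.
\end{lemma}
\begin{proof}
Choose a K\"ahler form $\omega_N\ge\sigma^*\omega_F$, and let $\varphi_E$ be the pullback of $\varphi$ to the total space of $E$. If $\rho$ is a local potential of $\omega_N$, then $\varphi_E+\rho$ is plurisubharmonic. Property (2) of Proposition~\ref{phi} holds for $\varphi_E$ at the points of the dense set $\sigma^{-1}(F^\circ)$.

For $t>0$ set
\[
\psi_t(v)=\frac1t\inf_{\lambda\in\C^*}\big(\varphi_E(\lambda v)-t\log|\lambda|\big).
\]
Then $\psi_t(\lambda v)=\psi_t(v)+\log|\lambda|$. Over a neighbourhood of any point of $\sigma^{-1}(F^\circ)$, the function $\psi_t-\log|v|$ is bounded. By Kiselman's principle, $\psi_t+\rho/t$ is plurisubharmonic. So $\psi_t$ defines a singular metric on $\OO_{\PP(E^*)}(1)$ that is bounded over a non-empty open subset of $N$. Its curvature $dd^c\psi_t$ is at least $-\pi^*\omega_N/t$.

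Let $\Theta$ be the curvature of the smooth metric defined by $\log|v|$, and choose $A$ such that $\Theta+A\pi^*\omega_N$ is K\"ahler. Let $\delta>0$. Demailly's regularisation \cite{Dem} gives a metric with analytic singularities, with no larger Lelong numbers, and with curvature at least
\[
-\pi^*\omega_N/t-\delta(\Theta+A\pi^*\omega_N).
\]
Its singular set does not map onto $N$. Take its geometric mean with the smooth metric, with weights in the ratio $1:\delta$. The result has curvature at least $-(1/t+\delta A)\pi^*\omega_N$. Hence $E^*$ is strongly pseudo-effective.

For $\varepsilon>0$ and a local holomorphic frame $e_1,\dots,e_r$ of $E$, set
\[
|e_1\wedge\dots\wedge e_r|_\varepsilon^{-2}=\int_{\C^r}\exp\Big(-\varepsilon\varphi_E\Big(\sum w_je_j\Big)\Big),
\]
the integral being taken with respect to Lebesgue measure in $w$. This is compatible with changes of frame, and the integral is finite over $\sigma^{-1}(F^\circ)$. By Berndtsson's principle, $\log|e_1\wedge\dots\wedge e_r|^2_\varepsilon+\varepsilon\rho$ is plurisubharmonic. Letting $\varepsilon$ tend to $0$, we see that $c_1(\det E^*)$ lies in the pseudo-effective cone, which is closed.
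\end{proof}

\subsection{Proof of Theorem~\ref{B}}
The case $N=F$, $E=T^*F$ of Lemma~\ref{sub} is the first assertion. The rest follows a pattern familiar from the study of manifolds with nef or pseudo-effective tangent bundle \cite{DPS,HIM,MQ}.

Assume that $\pi_1(M)$ is finite. By Lemma~\ref{pi1}, the universal cover $\widehat F$ of $F$ is compact.

\smallskip
\noindent\textbf{Claim.} If $\mathscr N\subset\Omega^1_{\widehat F}$ is a saturated subsheaf of rank $r>0$, then $\det\mathscr N$ is not pseudo-effective.
\smallskip

Suppose that it is. Resolve by blow-ups the meromorphic section of the Grassmann bundle defined by $\mathscr N$. This gives a modification $\tau\colon N\to\widehat F$, with $N$ K\"ahler and simply connected, and a subbundle $E\subset\tau^*T^*\widehat F$ that agrees with $\mathscr N$ generically. The pullback of the map $\det\mathscr N\to\Omega^r_{\widehat F}$ factors through $\det E$. Hence $\det E$ is pseudo-effective. By Lemma~\ref{sub} so is $\det E^*$, and therefore $c_1(E)=0$.

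Since $E^*$ is strongly pseudo-effective, Theorem~\ref{wu} shows that $E$ contains a non-zero Hermitian flat subbundle. This subbundle is trivial because $N$ is simply connected. Its sections give non-zero holomorphic $1$-forms on $N$, through the injection $\tau^*\Omega^1_{\widehat F}\to\Omega^1_N$. This contradicts $b_1(N)=0$ and proves the claim.

Suppose that $\alpha\ne0$ is a holomorphic $2$-form on $\widehat F$, of generic rank $2s$. Let $\mathscr N$ be the saturation of the image of $\alpha\colon T_{\widehat F}\to\Omega^1_{\widehat F}$. Then $\alpha^s$ is a non-zero section of $\det\mathscr N$, contrary to the claim. Hence $H^{2,0}(\widehat F)=0$ and $H^{2,0}(F)=0$. By Kodaira's embedding theorem, both manifolds are projective.

Let $q\colon\widehat F\dashrightarrow B$ be the maximal rationally connected fibration, with $B$ smooth and projective. Suppose that $\dim B>0$. Then $B$ is not uniruled \cite{GHS}, so $K_B$ is pseudo-effective \cite{BDPP}. Let $\mathscr N$ be the saturated conormal sheaf of the fibres of $q$. Its determinant is the sum of $q^*K_B$ and an effective divisor, and so is pseudo-effective. This again contradicts the claim.

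Thus $\widehat F$ is rationally connected, and so is $F$. A rationally connected projective manifold is simply connected, so $\pi_1(M)$ is trivial by Lemma~\ref{pi1}. \qed

\section{Algebraic structures: proof of Theorem~\ref{C}}\label{s:alg}

\subsection{Homogeneous holomorphic objects are algebraic}
By an \emph{algebraic $\C^*$-manifold} we mean a smooth connected separated scheme, locally of finite type over $\C$, with an algebraic $\C^*$-action. On the basin of a source, the following lemma is a case of the equivariant GAGA argument of \cite[Sect.~9]{Greb}.

\begin{lemma}\label{gaga}
Let $X$ be an algebraic $\C^*$-manifold with a source $F$.
\begin{enumerate}
\item Every homogeneous holomorphic section of an equivariant algebraic vector bundle on $X$ is regular.
\item Every equivariant open holomorphic embedding $h$ of $X$ into an algebraic $\C^*$-manifold $X'$ is an open immersion of schemes.
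\end{enumerate}
\end{lemma}
\begin{proof}
By Sumihiro \cite{Sum} and Bia\l ynicki-Birula \cite{BB}, the basin $X^+$ is Zariski-open. Moreover, $p\colon X^+\to F$ is a morphism, which is Zariski-locally of the form $O\times\C^r\to O$ with positive weights on $\C^r$.

Let $\mathscr E$ be an equivariant vector bundle. After shrinking $O$, it has a homogeneous algebraic frame over $O\times\C^r$, by the graded Nakayama lemma. A homogeneous holomorphic function on $O\times\C^r$ is a weighted homogeneous polynomial with holomorphic coefficients. Hence the part $(p_*\mathscr E)_j$ of weight $j$ is coherent, and its analytification is the sheaf of holomorphic sections of weight $j$. Since $F$ is complete, GAGA shows that a homogeneous holomorphic section of $\mathscr E$ is regular on $X^+$. Being rational and holomorphic on $X$, it is regular on $X$. This proves (1).

In (2), the image $F'=h(F)$ is a source of $X'$, and $h$ maps $X^+$ biholomorphically onto the basin of $F'$. By GAGA, the isomorphism $F\cong F'$ is algebraic, and so are the induced isomorphisms between the sheaves $(p_*\OO)_j$. Since $X^+=\Spec_F\bigoplus_j(p_*\OO)_j$, the map $h$ is regular on $X^+$. The graph of $h$ is the closure of the graph of $h|_{X^+}$, and is therefore algebraic. Hence $h$ is regular. It is injective and \'etale, so it is an open immersion.
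\end{proof}

\subsection{Proof of Theorem~\ref{C}}
By Theorem~\ref{B} we may assume that $F$ is projective. By Propositions~\ref{cut} and~\ref{exh}, each $U_t$ is Zariski-open in the projective manifold $Y_t$. It is thus a quasi-projective algebraic $\C^*$-manifold with source $F$. By Lemma~\ref{gaga}(2), the inclusions $U_t\subset U_{t'}$ for $t<t'$ are open immersions. Their union $Z_0$ is therefore an algebraic $\C^*$-manifold. Uniqueness follows from Lemma~\ref{gaga}(2), applied to the identity of $Z_0$.

The function $\zeta$ has weight $k$, so it is regular by Lemma~\ref{gaga}(1). The bundle of relative $2$-forms of $\zeta$ is then algebraic, and the same lemma shows that $\Omega_\zeta$ is regular. This proves (1).

Over a small Zariski-open set $O\subset F$, the basin of $F$ in $Z_0$ is $O\times\C^{2m-d+1}$, where $d=\dim F$. The function $\zeta$ is homogeneous of positive weight and $d\zeta$ vanishes nowhere. After shrinking $O$, the graded Nakayama lemma allows us to take $\zeta$ as one of the fibre coordinates. So every fibre of $\zeta$ contains $O\times\C^{2m-d}$ as a Zariski-open subset. The fibres are smooth and connected, which proves (2).

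If $M$ has finite Betti numbers, then $Z_0=U_t$ for large $t$, and $Z_0$ is quasi-projective. The converse holds because $Z_0$ is diffeomorphic to $M\times\C$. This proves (3). \qed

\begin{rem}
If $(M,I)$ is the complex manifold associated to a scheme locally of finite type, then its compact submanifold $F$ is Moishezon. Being K\"ahler, $F$ is then projective. So the assumption on $F$ in Theorem~\ref{C} cannot be weakened.
\end{rem}

\section{Examples and an open question}\label{s:ex}

Neither of the two topological conditions that lead to quasi-projectivity can be omitted.

\begin{ex}\label{flat}
Let $T$ be a compact complex torus. The flat manifold $M=T^*T$, with the circle acting on the fibres, is a hyperk\"ahler $S^1$-manifold with $F=T$. If $T$ is not projective, then $(M,I)$ is not algebraic. Hence the compactifications in Theorem~\ref{A} need not be projective when $\pi_1(M)$ is infinite.
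\end{ex}

\begin{ex}
Consider the Gibbons--Hawking manifold of \cite{AKL} with centres $p_j=(0,0,j|j|)\in\R^3$ for $j\in\Z\setminus\{0\}$. It is complete and simply connected. Rotation about the third axis lifts to a rotating circle action whose momentum map is a positive multiple of
\[
\sum_j\Big(|x-p_j|+\big\langle x-p_j,\,p_j/|p_j|\big\rangle\Big).
\]
All terms are non-negative, and the two terms with $j=\pm1$ already add up to a proper function. Theorem~\ref{C} therefore applies. The second Betti number is infinite, so the resulting schemes are not of finite type.
\end{ex}

By \eqref{pot}, the function $f$ is a strictly plurisubharmonic exhaustion of $(M,J)$. So the fibres of $\zeta$ over $\C^*$, which are permuted transitively by the $\C^*$-action, are Stein. They need not be affine. If $T$ is an elliptic curve in Example~\ref{flat}, one obtains Serre's non-affine algebraic structure on $(\C^*)^2$.

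For moduli spaces of Higgs bundles and for quiver varieties, the central fibre is proper over an affine variety. Our argument does not show this in general. We do not know whether the algebra of regular functions on $(M,I)$ is finitely generated and defines a proper map whenever $M$ is a simply connected hyperk\"ahler $S^1$-manifold with finite Betti numbers.

\end{document}
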